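\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym,amsthm}
\usepackage[english]{babel}

\newtheorem*{Dfn}{Definition}
\newtheorem*{Main}{Theorem}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newcommand{\Pro}{\noindent{\em Proof. }}
\newcommand{\Rem}{\noindent{\em Remark. }}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Analytic loops on H-spaces as sections in diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the homotopy types of the connected manifolds which carry a
topological, differentiable or analytic loop. They are exactly those of the
connected countable finite-dimensional CW complexes which are H-spaces. A
connected manifold carries a differentiable loop after multiplication by some
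euclidean space if and only if it is a stably parallelizable H-space. We also
construct compact analytic loops, some of them simply connected, which are not
homotopy equivalent to any central quotient of a product of a Lie group and
$7$-spheres. The loops are obtained as sharply transitive sections in
diffeomorphism groups, starting from sections which may be multivalued.
\end{abstract}

\section{Introduction}

A basic problem on topological and differentiable loops is to decide on which
manifolds they exist. Two necessary conditions are familiar: a topological loop
is an H-space, and a differentiable loop is parallelizable
(cf.\ \cite{HS}, \cite{NS}). By the theorem of Adams \cite{Adams} the first
condition settles the problem for spheres, leaving $S^1$, $S^3$ and the loop
$S^7$ of unit octonions as the connected examples.

Most of the existence theory concerns loops whose left translations lie in a
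Lie group $G$. Such a loop is a sharply transitive section $\sigma:G/H\to G$, a
description which goes back to Baer \cite{Baer} and was developed by Nagy and
Strambach \cite{NS}. For compact $G$ Scheerer \cite{Scheerer} determined when a
continuous section exists, and the $7$-sphere turned out to be the only source
of examples beyond group manifolds (cf.\ \cite{NS}, Section 16, and \cite{FS}).
We call a homotopy type {\em classical} if it is that of $(K\times(S^7)^n)/Z$,
where $K$ is a compact connected Lie group and $Z$ is a finite subgroup of the
centre $Z(K)\times\{\pm1\}^n$. Every connected Lie group has classical homotopy
type.

Homotopy theory provides many other H-spaces. The first compact example was the
$10$-dimensional manifold of Hilton and Roitberg \cite{HR}. Further ones are
found in \cite{Stasheff} and \cite{ABGP}, and by \cite{BKNP} every finite
complex with the homotopy type of a topological group is homotopy equivalent to
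a closed parallelizable manifold. In a connected H-space the equations $ax=b$
and $ya=b$ are uniquely solvable up to homotopy \cite{James}, whereas a loop
requires that they have exactly one solution. To our knowledge it has remained
open which H-spaces can be realized by loops on finite-dimensional manifolds,
and even whether a single non-classical one can.

In this paper we answer this question completely, and we show that
non-classical loops exist also on compact manifolds.

Our approach may be compared with the method of Figula \cite{Figula}. There one first
produces a candidate for the section $\sigma$ and then examines whether it is
globally sharply transitive; several coset spaces are discarded because they
are not parallelizable. In place of a
Lie group we use the group of all diffeomorphisms, in which a defective candidate
can be repaired. We allow the section to be multivalued and ask only that the
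solutions of each equation form a copy of a fixed loop $\Gamma$. This
multiplicity can be absorbed into two additional coordinates (Section 2). The
main step is to produce, on every open subset of a euclidean space which is a
connected H-space, such a section with $\Gamma=\R^r$ (Sections 3 and 4).

We obtain the following

\begin{Main}
{\rm (i)} A connected space is homotopy equivalent to an analytic loop if and
only if it is homotopy equivalent to a countable finite-dimensional CW complex
which is an H-space. Topological loops on manifolds give no further homotopy
types.

{\rm (ii)} Let $M$ be a connected differentiable manifold. There is a
differentiable loop on $M\times\R^k$ for some $k$ if and only if $M$ is a stably
parallelizable H-space. In this case every H-structure of $M$ is induced, up to
homotopy, by an analytic loop on $M\times\R^k$, where $k$ depends only on
$\dim M$.

{\rm (iii)} There are compact simply connected analytic loops of dimension $56$
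whose homotopy type is not classical.

{\rm (iv)} For every odd prime $\ell$ there is a homogeneous space of
$Spin(2\ell)^3$ with fundamental group $\Z_\ell$ which carries an analytic loop
and whose homotopy type is not classical.
\end{Main}

Thus the two familiar necessary conditions are stably sufficient. In particular
the Hilton--Roitberg manifold is homotopy equivalent to an analytic loop, and
there is a connected analytic loop with fundamental group $\Q$. Part (ii) may be
compared with Mazur's theorem \cite{Mazur}, which turns one tangential homotopy
equivalence of closed manifolds into a diffeomorphism after multiplication by
$\R^k$. Here all left and all right translations must become diffeomorphisms at
the same time. We do not classify the compact manifolds carrying a loop; for
instance, we do not decide whether the Hilton--Roitberg manifold itself is one
of them.

\section{Loops and their multivalued sections}

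Manifolds are non-empty, Hausdorff, second countable, finite-dimensional and
without boundary. The words differentiable and smooth mean $C^\infty$, and
$\simeq$ denotes homotopy. An {\em H-structure} on a space $X$ is a continuous
map $m:X\times X\to X$ with a two-sided identity, and an {\em H-space} is a
space admitting one. A retract of an H-space is an H-space. Among manifolds and
CW complexes, being an H-space depends only on the homotopy type.

A {\em topological, differentiable} or {\em analytic loop} is a manifold $L$ of
the respective class together with a multiplication having an identity $e$,
such that
\[ (x,y)\mapsto(x,xy)\quad\hbox{and}\quad(x,y)\mapsto(y,xy) \]
are homeomorphisms, diffeomorphisms or analytic diffeomorphisms of $L\times L$.
Let $L$ be a differentiable loop, $G$ the group of diffeomorphisms of $L$, and
$H$ the stabilizer of $e$. The left translations $\sigma(x):y\mapsto xy$ form a
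section $\sigma:L=G/H\to G$. It is sharply transitive: for all $y,z$ there is
exactly one $x$ with $\sigma(x)y=z$.

We describe $\sigma$ by its graph $\{(x,y,\sigma(x)y)\}$ and the three
coordinate functions on it. Whenever three maps $p_1,p_2,p_3:W\to X$ are given,
we write
\[ q_1=(p_2,p_3),\qquad q_2=(p_1,p_3),\qquad q_3=(p_1,p_2). \]

\begin{Lemma}\label{graph}
Let $p_1,p_2,p_3:W\to L$ be smooth maps of manifolds such that $q_1,q_2,q_3$
are diffeomorphisms onto $L\times L$. Then $L$ carries an analytic loop. If
$p_3\simeq m\circ q_3$ for an H-structure $m$, then the multiplication can be
chosen homotopic to $m$.
\end{Lemma}
\Pro Put $\mu=p_3\circ q_3^{-1}$. The maps $(\pr_1,\mu)=q_2q_3^{-1}$ and
$(\pr_2,\mu)=q_1q_3^{-1}$ are diffeomorphisms. Choose a compatible analytic
structure on $L$. In the strong $C^1$ topology the diffeomorphisms form an open
set and the analytic maps a dense set (\cite{Hirsch}, Chapter 2, Sections 1
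and 5), and sufficiently close maps are homotopic. Hence we may replace $\mu$
by a homotopic analytic map for which $(\pr_1,\mu)$ and $(\pr_2,\mu)$ are still
diffeomorphisms. Their inverses are then analytic.

Fix $a\in L$ and put $\lambda(y)=\mu(a,y)$, $\rho(x)=\mu(x,a)$. The formula
\[ \sigma(x)y=\mu(\rho^{-1}(x),\lambda^{-1}(y)) \]
defines an analytic loop with identity $\mu(a,a)$. If $\mu\simeq m$, we take
for $a$ the identity of $m$. Then $\lambda$ and $\rho$ are homotopic to the
identity map, which gives the last assertion. \qed

\begin{Dfn}
Let $X$ and $\Gamma$ be differentiable manifolds. A section of multiplicity
$\Gamma$ on $X$ is a manifold $W$ with smooth maps $p_1,p_2,p_3:W\to X$ for
which there exist smooth maps $f_1,f_2,f_3:W\to\Gamma$ such that each
$(q_i,f_i):W\to X\times X\times\Gamma$ is a diffeomorphism.
\end{Dfn}

A point of $W$ over $(x,y,z)$ is to be regarded as one way in which $\sigma(x)$
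moves $y$ to $z$. If $\Gamma$ is a point, we are in the situation of
Lemma \ref{graph}. The next proposition has a finite counterpart in the
expansion of outline squares to Latin squares \cite{AHilton}.

\begin{Prop}\label{sharp}
Let $\Gamma$ be a differentiable loop. If $X$ has a section of multiplicity
$\Gamma$, then $X\times\Gamma\times\Gamma$ carries an analytic loop. If
$\Gamma=\R^r$ and $p_3\simeq m\circ q_3$ for an H-structure $m$ of $X$, then
the multiplication can be chosen homotopic to the product of $m$ and the
addition of $\R^{2r}$.
\end{Prop}
\Pro We read the indices modulo $3$ and define
$P_i:W\times\Gamma^3\to X\times\Gamma\times\Gamma$ by
\[ P_i(w,s_1,s_2,s_3)=\big(p_i(w),\ s_{i+1},\ s_{i+2}\cdot f_{i+2}(w)\big). \]
Let arbitrary values of
\[ P_1=(p_1(w),\,s_2,\,s_3\cdot f_3(w)),\qquad
   P_2=(p_2(w),\,s_3,\,s_1\cdot f_1(w)) \]
be prescribed. They contain $s_2$ and $s_3$, and a division in $\Gamma$ gives
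$f_3(w)$. There is exactly one $w$ with the prescribed $p_1(w)$, $p_2(w)$,
$f_3(w)$. A second division gives $s_1$. All these steps are smooth, so
$(P_1,P_2)$ is a diffeomorphism. By cyclic symmetry the same holds for the
other two pairs, and Lemma \ref{graph} applies. The last assertion follows
because any two maps into $\R^{2r}$ are homotopic. \qed

\begin{Prop}\label{factor}
If a product $X\times Y$ of manifolds is diffeomorphic to a differentiable loop
$\Gamma$, then $X\times\Gamma\times\Gamma$ carries an analytic loop.
\end{Prop}
\Pro The manifold $W=X^3\times Y$ with its three projections onto $X$ is a
section of multiplicity $X\times Y\cong\Gamma$. \qed

\section{Open sets with contractible fibres}

We use two results of differential topology.

\medskip\noindent
{\bf S} (Stallings \cite{Stallings}). The product of two contractible open
differentiable manifolds of positive dimension is diffeomorphic to $\R^r$,
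provided its dimension $r$ is at least $5$.

\medskip\noindent
{\bf M} (Meigniez \cite{Meigniez}, Corollary 31). A surjective submersion all
of whose fibres are diffeomorphic to $\R^r$ is a locally trivial smooth bundle.

\medskip\noindent
Contractible spaces are understood to be non-empty.

\begin{Lemma}\label{trivial}
Let $B$ be a differentiable manifold and let $W\subset B\times\R^d$, $d\ge1$,
be an open set whose fibres over all points of $B$ are contractible. Then
$W\times\R^4$ is diffeomorphic over $B$ to $B\times\R^{d+4}$. In particular
$W\to B$ is a homotopy equivalence.
\end{Lemma}
\Pro By {\bf S} and {\bf M} the projection $W\times\R^4\to B$ is a smooth
bundle with fibre $\R^{d+4}$. Since the fibre is contractible, there is a
smooth cross-section $s$. We choose local trivializations in which $s=0$, with
transition functions $g_{ij}(b,u)$. The functions $t^{-1}g_{ij}(b,tu)$ extend
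smoothly to $t=0$ and define a bundle over $B\times[0,1]$, whose two ends are
isomorphic. For $t=1$ we have the given bundle. For $t=0$ we have its vertical
tangent bundle along $s$, which is trivial because $W\times\R^4$ is open in
$B\times\R^{d+4}$. \qed

\bigskip\noindent
The next lemma lifts a homotopy to a finite-dimensional contractible family in
the diffeomorphism group.

\begin{Lemma}\label{move}
Let $M\subset\R^N$ and $U\subset\R^d$ be open, and let $g,h:U\to M$ be
homotopic smooth maps. Then there are a smooth family $\varphi_v$,
$v\in\R^{d+1}$, of diffeomorphisms of $M$ with $\varphi_0=\mathrm{id}$ and a
smooth map $\iota:U\to\R^{d+1}$ such that
$\varphi_{\iota(z)}(g(z))=h(z)$ for all $z\in U$.
\end{Lemma}
\Pro Let $c_t$, $0\le t\le1$, be a smooth homotopy from $g$ to $h$. Choose a
smooth function $\varepsilon>0$ on $U$ such that the closed ball of radius
$\varepsilon(z)$ about $c_t(z)$ lies in $M$ for all $t$, and a smooth proper
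function $\tau:U\to[2,\infty)$. Let $\chi$ and $\theta$ be smooth functions on
$\R^N$ and $\R$ respectively, with support in the unit ball and with value $1$
at the origin. For $v=(z,a)\in\R^d\times\R$ we define a time-dependent vector
field on $M$ by
\[ \xi_{v,t}(x)=\theta(a-\tau(z))\;
   \chi\Big(\frac{x-c_t(z)}{\varepsilon(z)}\Big)\;
   \frac{\partial c_t(z)}{\partial t}\qquad\hbox{if } z\in U, \]
and by $\xi_{v,t}=0$ if $z\notin U$. As $\tau$ is proper, the set
$\{(z,a)\mid z\in U,\ |a-\tau(z)|\le1\}$ is closed in $\R^{d+1}$. Hence $\xi$
is smooth in all variables. For fixed $v$ it has compact support in
$[0,1]\times M$, so its flow from time $0$ to time $1$ is a diffeomorphism
$\varphi_v$ depending smoothly on $v$. Since $\tau\ge2$ we have $\xi_{0,t}=0$.
For $v=\iota(z):=(z,\tau(z))$ the curve $t\mapsto c_t(z)$ is an integral curve.
\qed

\bigskip\noindent
The last tool is a mapping telescope realized as an open set. The use of a
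telescope to split a homotopy idempotent while keeping the dimension finite is
a well-known device (cf.\ \cite{Mather}); we shall apply it fibrewise. For a
space $W$ over $B$ and $S\subset B$ we denote by $W|S$ the part lying over $S$.

\begin{Lemma}\label{telescope}
Let $B$ be open in a euclidean space, let $W\subset B\times\R^a$ and
$V\subset B\times\R^c$ be open, and let $\alpha,\beta:W\to V$ be continuous
maps over $B$. Then there are an open set $T\subset B\times\R^{a+2c+1}$ and a
continuous map $V\to T$ over $B$ with the following property. If $S\subset B$
is a submanifold such that $W|S$ is non-empty, $\alpha:W|S\to V|S$ is a
homotopy equivalence and $\beta:W|S\to V|S$ is homotopic to a constant, then
$T|S$ is contractible.
\end{Lemma}
\Pro For $w=(b,u)\in W$ write $\alpha(w)=(b,\alpha'(w))$ and
$\beta(w)=(b,\beta'(w))$. Choose a continuous function $\varepsilon>0$ on $W$
such that $(b,v)\in V$ whenever $v$ has distance less than $\varepsilon(w)$
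from $\alpha'(w)$ or from $\beta'(w)$. We denote the points of
$B\times\R^a\times\R^c\times\R^c$ by $(b,u,v_0,v_1)$ and read the index of $v$
modulo $2$. For $n\ge0$ consider in this space the open sets
\begin{align*}
V_n&=\{(b,v_n)\in V\},\\
W_n&=\{w=(b,u)\in W,\ |v_n-\alpha'(w)|<\varepsilon(w),\
       |v_{n+1}-\beta'(w)|<\varepsilon(w)\}.
\end{align*}
Then $W_n\subset V_n\cap V_{n+1}$. With one more real coordinate $t$ we put
\[ T=\bigcup_{n\ge0}\Big(V_n\times(n-\tfrac13,n+\tfrac13)\Big)\cup
     \Big(W_n\times(n,n+1)\Big). \]
The map $V\to T$ is given by $(b,v)\mapsto(b,0,v,0,0)$.

From now on all sets are restricted to $S$. The projections $V_n\to V$ and
$W_n\to W$ have convex fibres and continuous cross-sections, so they are
homotopy equivalences. Under them the inclusions $W_n\subset V_n$ and
$W_n\subset V_{n+1}$ correspond to $\alpha$ and $\beta$. Thus the first
inclusion is a homotopy equivalence and the second is homotopic to a constant.

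Let $T_n=T\cap\{t<n+\frac13\}$. We show by induction that
$V_n\times\{n\}\subset T_n$ is a homotopy equivalence. This is clear for $n=0$.
The set $T_{n+1}$ is the union of the open sets
\[ A=T_n\cup\big(W_n\times(n,n+1)\big),\qquad
   A'=V_{n+1}\times(n+\tfrac23,n+\tfrac43), \]
and $A\cap A'=W_n\times(n+\frac23,n+1)$. Lowering $t$ to $\min(t,n)$ deforms
both $A$ and $T_n$ onto $T\cap\{t\le n\}$. Hence $V_n\times\{n\}\subset A$ is a
homotopy equivalence. The inclusion $A\cap A'\subset A$ is homotopic to the
composite of the homotopy equivalences
$A\cap A'\to W_n\times\{n\}\subset V_n\times\{n\}\subset A$. By the gluing
theorem for homotopy equivalences $A'\subset T_{n+1}$ is a homotopy
equivalence, which completes the induction.

It follows that $W_n\times\{n\}\subset T_n$ is a homotopy equivalence. Within
$T_{n+1}$ this set can be slid to
$W_n\times\{n+1\}\subset V_{n+1}\times\{n+1\}$, where it contracts to a point.
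Hence $T_n\subset T_{n+1}$ is homotopic to a constant. Every compact subset of
$T$ lies in some $T_n$, so $T$ is connected and its homotopy groups vanish.
Being a manifold, it is contractible. \qed

\section{Loops having a prescribed homotopy type}

Let first $M$ be a connected open subset of $\R^N$, $N\ge1$, with an
H-structure $m$. By a {\em relation} we mean an open set
$W\subset M^3\times\R^n$, for any $n\ge0$, together with its projections
$p_1,p_2,p_3$ onto the factors $M$. The fibres of $q_i$ over the points of
$M\times M$ are called the {\em $i$-lines} of $W$. We say that $W$ is
{\em $i$-contractible} if all its $i$-lines are contractible, and that it is
{\em admissible} if it is $3$-contractible and $p_3\simeq m\circ q_3$.

If $W$ is admissible, then $q_3$ is a homotopy equivalence by
Lemma \ref{trivial}. The self-maps $(\pr_1,m)$ and $(\pr_2,m)$ of $M\times M$
induce the isomorphisms $(a,b)\mapsto(a,a+b)$ and $(a,b)\mapsto(b,a+b)$ of the
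homotopy groups. They are therefore homotopy equivalences, and so are $q_2$ and
$q_1$.

Our first candidate is a neighbourhood of the graph of $m$:
\[ W_0=\{(x,y,z)\mid x,y\in M,\ |z-m(x,y)|<\varepsilon(x,y)\}. \]
Here $\varepsilon>0$ is continuous and so small that $W_0\subset M^3$. The
$3$-lines of $W_0$ are balls with centre $m(x,y)$, so $W_0$ is admissible. We
have to make the lines in the other two directions contractible as well.

Let $W\subset M^3\times\R^n$ be a relation and let $\varphi_v$, $v\in\R^l$, be
a smooth family of diffeomorphisms of $M$ with $\varphi_0=\mathrm{id}$.
Applying $\varphi_v$ to the $i$-th factor $M$ defines a diffeomorphism of
$M^3\times\R^n\times\R^l$. The image $W'$ of $W\times\R^l$ is a relation, which
we call a {\em twist} of $W$ in the coordinate $i$. We identify $W'$ with
$W\times\R^l$. Its projections then become
\[ p_i'(w,v)=\varphi_v(p_i(w)),\qquad p_j'(w,v)=p_j(w)\quad(j\ne i). \]

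\begin{Lemma}\label{twist}
A twist of a $j$-contractible relation is $j$-contractible. A twist of an
admissible relation is admissible.
\end{Lemma}
\Pro Let $W'$ be a twist of $W$ in the coordinate $i$. The $i$-lines of $W'$
are the products of the $i$-lines of $W$ with $\R^l$. Let $j\ne i$ and let $k$
be the third index. The $j$-line of $W'$ given by $p_i'=a$, $p_k'=c$ is an open
subset of $\R^l\times\R^{N+n}$. Its fibre over $v\in\R^l$ is the $j$-line of
$W$ given by $p_i=\varphi_v^{-1}(a)$, $p_k=c$. If these fibres are
contractible, then by Lemma \ref{trivial} the line of $W'$ is homotopy
equivalent to $\R^l$. The second assertion now follows by means of the homotopy
$\varphi_{tv}(p_i(w))$. \qed

\begin{Prop}\label{step}
Let $W$ be an admissible relation and let $i\in\{1,2\}$. Then there is an
admissible relation $T$ which is $i$-contractible, and which is
$j$-contractible for every $j$ for which $W$ is.
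\end{Prop}
\Pro We first arrange that $q_i$ has a cross-section. Write $q_i=(p_k,p_3)$ and
let $s_0:M\times M\to W$ be a smooth homotopy inverse of $q_i$. Then
$p_ks_0\simeq\pr_1$ and $p_3s_0\simeq\pr_2$. By Lemma \ref{move} there are
families $\psi,\psi'$ and maps $\kappa,\kappa'$ with
\[ \psi_{\kappa(b)}(p_ks_0(b))=\pr_1(b),\qquad
   \psi'_{\kappa'(b)}(p_3s_0(b))=\pr_2(b) \]
for all $b\in M\times M$. We twist $W$ by $\psi$ in the coordinate $k$ and by
$\psi'$ in the coordinate $3$. For the resulting relation the map
$s(b)=(s_0(b),\kappa(b),\kappa'(b))$ satisfies $q_is=\mathrm{id}$. By
Lemma \ref{twist} we may therefore assume that $W$ itself has such a smooth map
$s$.

Since $q_i$ is a homotopy equivalence, $sq_i$ is homotopic to the identity of
$W$. We apply Lemma \ref{move} to $U=W$, $g=p_isq_i$, $h=p_i$, and obtain a
family $\varphi_v$, $v\in\R^l$, and a map $\iota:W\to\R^l$ such that
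\[ (\ast)\qquad\qquad \varphi_{\iota(w)}\big(p_isq_i(w)\big)=p_i(w)
   \quad\hbox{for all } w\in W. \]
Let $V=W\times\R^l$ be the twist of $W$ by $\varphi$ in the coordinate $i$, and
define $\alpha,\beta:W\to V$ by
\[ \alpha(w)=(w,0),\qquad\beta(w)=(sq_i(w),\iota(w)). \]
Both are maps over $B=M^3$. For $\alpha$ this holds because
$\varphi_0=\mathrm{id}$. For $\beta$ the coordinate $i$ is preserved by
$(\ast)$, and the other two are preserved because $q_isq_i=q_i$. Let $T$ be the
relation given by Lemma \ref{telescope}.

Let $S\subset M^3$ be obtained by fixing the value $b\in M\times M$ of the two
coordinates other than the $i$-th. Then $W|S$ contains $s(b)$, and
$V|S=(W|S)\times\R^l$. Over $S$ the map $\alpha$ is a homotopy equivalence,
while $\beta$ takes its values in the contractible subset
$\{s(b)\}\times\R^l$. Hence $T|S$ is contractible, and $T$ is $i$-contractible.

Suppose that $W$ is $j$-contractible, and let $S$ be obtained by fixing the two
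coordinates other than the $j$-th. By Lemma \ref{twist} both $W|S$ and $V|S$
are contractible. The hypotheses of Lemma \ref{telescope} then hold
automatically, so $T$ is $j$-contractible.

In particular $V$ and $T$ are $3$-contractible. The map $V\to T$ commutes with
the homotopy equivalences $q_3$ and is therefore a homotopy equivalence. It
also commutes with $p_3$. Since $p_3\simeq m\circ q_3$ holds on $V$, it holds
on $T$. \qed

\bigskip\noindent
Starting from $W_0$ we apply Proposition \ref{step} with $i=1$ and then with
$i=2$. This gives an admissible relation $W\subset M^3\times\R^n$ all of whose
lines are contractible. For each $i$ the set $W$ is open in
$(M\times M)\times\R^{N+n}$, with $q_i$ as the projection. By
Lemma \ref{trivial} the manifold $W\times\R^4$ is a section of multiplicity
$\R^r$ on $M$, where $r=N+n+4$. Proposition \ref{sharp} now yields an analytic
loop on $M\times\R^{2r}$ whose multiplication is homotopic to the product of
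$m$ and the addition. The dimensions occurring in Lemmas \ref{move} and
\ref{telescope} depend only on the dimensions of the data. Hence $r$ depends
only on $N$.

Next let $M$ be any connected stably parallelizable manifold of dimension $d$
with an H-structure. We embed $M$ as a closed submanifold of $\R^{2d+1}$. The
normal bundle is stably trivial and has rank greater than $d$, so it is
trivial. Thus $M\times\R^{d+1}$ is diffeomorphic to an open subset of
$\R^{2d+1}$, and the preceding construction applies to it. Conversely, if
$M\times\R^k$ carries a differentiable loop, then the left translations
trivialize its tangent bundle. Hence $M$ is stably parallelizable, and as a
retract of a loop it is an H-space.

Finally, a countable finite-dimensional CW complex is homotopy equivalent to a
countable, locally finite, finite-dimensional polyhedron (\cite{Whitehead},
Theorem 13). Such a polyhedron has a closed embedding in some $\R^N$ and is
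homotopy equivalent to an open regular neighbourhood. Conversely, every
topological manifold has the homotopy type of a countable finite-dimensional CW
complex. Altogether we have proved

\begin{Theo}\label{open}
A connected differentiable manifold $M$ is a stably parallelizable H-space if
and only if $M\times\R^k$ carries a differentiable loop for some $k$. In this
case there is a number $k$, depending only on $\dim M$, such that for every
H-structure $m$ of $M$ the product of $m$ and the addition of $\R^k$ is
homotopic to the multiplication of an analytic loop.

For a connected space $X$ the following conditions are equivalent:

{\rm a)} $X$ is homotopy equivalent to an analytic loop.

{\rm b)} $X$ is homotopy equivalent to a topological loop on a manifold.

{\rm c)} $X$ is homotopy equivalent to a countable finite-dimensional CW
complex which is an H-space.
\end{Theo}

\Rem For odd $d$ the telescope of self-maps of $S^d$ of degrees $2,3,4,\dots$
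is an Eilenberg--MacLane space $K(\Q,d)$ and satisfies c). Taking products, we
see that every exterior algebra on finitely many generators of odd degree is
the rational cohomology ring of an analytic loop. For $d=1$ we obtain a
connected analytic loop with fundamental group $\Q$. This group is not finitely
generated. So the loop is neither a retract of a Lie group nor homeomorphic to
the product of a compact manifold and a euclidean space. In particular the
Malcev--Iwasawa decomposition of connected Lie groups has no analogue for
analytic loops.

\section{Compact loops corresponding to principal $S^3$-bundles over the
$7$-sphere}

The homotopy groups of Lie groups used in this and the next section can be
found in \cite{Mimura}. Let $Y=BS^3$ be the classifying space of $S^3$. The
group $\pi_7(Y)=\pi_6(S^3)\cong\Z_{12}$ is generated by the classifying map
$\omega:S^7\to Y$ of the bundle $Sp(2)\to S^7$. We denote by $E_k$ the total
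space of the smooth principal bundle classified by $k\omega$. Then
$E_0=S^7\times S^3$, $E_1=Sp(2)$, and $E_{-k}$ is diffeomorphic to $E_k$. The
manifold $E_7$ is the one of Hilton and Roitberg, who proved that
$E_7\times S^3$ is diffeomorphic to $Sp(2)\times S^3$ \cite{HR}. The manifolds
$E_3$ and $E_4$ are H-spaces \cite{Stasheff}, whereas $E_2$ and $E_6$ are not
\cite{Zabrodsky}.

We work with the $23$-dimensional compact loop
\[ \Gamma=Sp(2)\times S^7\times S^3\times S^3. \]
The following proposition belongs to the non-cancellation phenomena studied in
\cite{HR} and \cite{HMR1}, and its proof uses the fibre product argument of
\cite{HR}. We include it because we need a diffeomorphism. For a prime $\ell$
let $j_\ell:Y\to Y_{(\ell)}$ be the localization at $\ell$. Since $Y$ is simply
connected and of finite type, a map $f$ from a connected finite complex into
$Y$ is null-homotopic if and only if $j_\ell f$ is null-homotopic for all
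$\ell$ (\cite{HMR2}, Chapter II, Theorem 5.3).

\begin{Prop}\label{split}
The manifold $E_9\times E_4\times S^3$ is diffeomorphic to $\Gamma$.
\end{Prop}
\Pro We regard $S^7$ as the loop of unit octonions, in which any two elements
generate a group. The map $u\mapsto(x\mapsto\omega(xu))$ represents an element
$\gamma$ of the group $\Pi=\pi_7(\mathrm{Map}(S^7,Y),\omega)$. Evaluation at
$1\in S^7$ is a fibration with fibre $\Omega^7Y$ and gives an exact sequence
\[ \pi_{14}(Y)\to\Pi\to\pi_7(Y). \]
Hence $\Pi$ is finite. In the same way
$\Pi_\ell=\pi_7(\mathrm{Map}(S^7,Y_{(\ell)}),j_\ell\omega)$ is a finite
$\ell$-group. Write the order of $\gamma$ as $2^ac$ with $c$ odd, and choose
$n\ge1$ with $n\equiv0\pmod{2^a}$ and $n\equiv1\pmod c$. Then $n\gamma$ has
trivial image in $\Pi_2$, and $(n-1)\gamma$ has trivial image in $\Pi_\ell$ for
odd $\ell$. The $n$-th power map of $S^7$ has degree $n$. Therefore, as maps of
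$(x,u)\in S^7\times S^7$,
\[ j_2\omega(xu^n)\simeq j_2\omega(x),\qquad
   j_\ell\omega(xu^{n-1})\simeq j_\ell\omega(x)\quad(\ell\hbox{ odd}). \]
Define $g:S^7\times S^7\to S^7$ by
\[ g(x,y)=x(x^{-1}y)^n=y(x^{-1}y)^{n-1}. \]
Then $j_2\omega g\simeq j_2\omega\,\pr_1$, and
$j_\ell\omega g\simeq j_\ell\omega\,\pr_2$ for odd $\ell$.

Put $\omega'=9\omega$ and $\omega''=4\omega$. At the prime $2$ these classes
become $j_2\omega$ and $0$. At an odd prime $\ell$ they become $0$ and
$j_\ell\omega$. Consequently, for every map $h$ from a connected finite complex
into $S^7\times S^7$,
\[ (\ast\ast)\qquad \omega gh\simeq0\quad\Longleftrightarrow\quad
   \omega'\pr_1h\simeq0\ \hbox{ and }\ \omega''\pr_2h\simeq0. \]

Over $S^7\times S^7$ consider the principal $S^3\times S^3$-bundle
$P=E_9\times E_4$, classified by $(\omega'\pr_1,\omega''\pr_2)$, and the
principal $S^3$-bundle $Q$ classified by $\omega g$. A principal bundle becomes
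trivial over its own total space. By $(\ast\ast)$ the bundle $Q$ therefore
becomes trivial over $P$, and $P$ becomes trivial over $Q$. Hence their fibre
product is diffeomorphic both to $P\times S^3$ and to $Q\times S^3\times S^3$.

The map $(x,y)\mapsto(g(x,y),x^{-1}y)$ is a diffeomorphism of $S^7\times S^7$,
with inverse $(z,u)\mapsto(zu^{-n},zu^{1-n})$. So $Q$ is diffeomorphic to
$Sp(2)\times S^7$. \qed

\bigskip\noindent
Put $L_k=E_k\times\Gamma\times\Gamma$. This is a compact simply connected
manifold of dimension $56$. If $k\not\equiv2\pmod4$, then $E_k$ is
diffeomorphic to one of $E_0$, $E_1$, $E_4$, $E_7$, $E_9$. Each of these is a
direct factor of the manifold $\Gamma$: for $E_0$ and $E_1$ this is clear, for
$E_7$ it follows from \cite{HR}, and for $E_4$ and $E_9$ from
Proposition \ref{split}. By Proposition \ref{factor} the manifold $L_k$ then
carries an analytic loop. If $k\equiv2\pmod4$, then the retract $E_k$ of $L_k$
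is not an H-space, so $L_k$ carries no topological loop.

Suppose that $L_k$ has classical homotopy type. Being simply connected, it is
then homotopy equivalent to a product of $7$-spheres and simply connected
compact simple Lie groups. Its rational homotopy groups vanish outside the
degrees $3$ and $7$. The only simple groups with this property are $S^3$ and
$Sp(2)$. Since $\pi_6(S^3)\cong\Z_{12}$ and $\pi_6(Sp(2))=\pi_6(S^7)=0$, the
order of $\pi_6(L_k)$ must be a power of $12$. On the other hand, the homotopy
sequence of $E_k\to S^7$ gives $\pi_6(E_k)\cong\Z_{12}/k\Z_{12}$. So
$\pi_6(L_k)$ has order $\gcd(k,12)\cdot12^4$, which for $k=3$ and $k=4$ is not
a power of $12$. This proves

\begin{Theo}
The compact simply connected $56$-dimensional manifold
$L_k=E_k\times\Gamma\times\Gamma$ carries an analytic loop if and only if
$k\not\equiv2\pmod4$, that is, if and only if $E_k$ is an H-space. The homotopy
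types of $L_3$ and $L_4$ are distinct and not classical.
\end{Theo}

\section{Construction of compact loops on homogeneous spaces of spin groups}

Non-classical loops exist even on coset spaces of compact Lie groups, once the
section is allowed to leave the group. Let $\ell$ be an odd prime and
$G=Spin(2\ell)$. The inclusion $SU(\ell)\subset SO(2\ell)$ lifts to an
inclusion $SU(\ell)\subset G$. Let $F\cong\Z_\ell$ be the centre of $SU(\ell)$,
and let $X=F\backslash G$ be the space of the cosets $Fg$. The group $G$ acts
on the sphere $S^{2\ell-1}\subset\mathbb C^\ell$, and $F$ acts there by scalar
multiplication.

\begin{Lemma}\label{equivariant}
There is a smooth map $r:G\to SU(\ell)$ such that $r(cg)=c\,r(g)$ for all
$c\in F$ and $g\in G$.
\end{Lemma}
\Pro Let $\eta$ be the complex line bundle over the lens space
$\Lambda=F\backslash S^{2\ell-1}$ associated with the scalar action of $F$, and
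put $t=\eta-1$ in the ring $K(\Lambda)$. We have $(1+t)^\ell=1$. Also
$t^\ell=0$, because $\eta$ is induced from $\mathbb CP^{\ell-1}$. The binomial
coefficients $\binom{\ell}{i}$ with $0<i<\ell$ are divisible by $\ell$, so
$\ell t(1+ty)=0$ for some $y\in K(\Lambda)$. As $t$ is nilpotent, it follows
that $\ell t=0$. Thus the sum of $\ell$ copies of $\eta$ is stably trivial.
Since $\dim\Lambda<2\ell$, it is trivial.

A unitary trivialization is a smooth map $u:S^{2\ell-1}\to U(\ell)$ with
$u(cx)=c\,u(x)$ for $c\in F$. The function $\det u$ descends to $\Lambda$.
There it has a smooth $\ell$-th root, since $\pi_1(\Lambda)$ is finite.
Dividing $u$ by this root we may assume that $u$ has values in $SU(\ell)$. We
fix $x_0\in S^{2\ell-1}$ and put $r(g)=u(gx_0)$. \qed

\bigskip\noindent
Let $F_0=\{(c_1,c_2,c_3)\in F^3\mid c_1c_2c_3=1\}$ and $W=F_0\backslash G^3$.
For $\{i,j,k\}=\{1,2,3\}$ with $j<k$ we put
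\[ p_i(g_1,g_2,g_3)=Fg_i\in X,\qquad
   f_i(g_1,g_2,g_3)=r(g_j)\,r(g_k)\,g_i\in G. \]
The elements of $F$ commute with the values of $r$. By
Lemma \ref{equivariant} the maps $f_i$ are therefore well defined on $W$. The
map $(g_1,g_2,g_3)\mapsto(g_j,g_k,f_i)$ is a diffeomorphism of $G^3$. It
carries the action of $F_0$ into the action of $F\times F$ on the first two
factors, and so induces a diffeomorphism $(q_i,f_i):W\to X\times X\times G$.
Hence $W$ is a section of multiplicity $G$ on $X$. By Proposition \ref{sharp}
the homogeneous space $L=X\times G\times G$ carries an analytic loop. Its
fundamental group is $\Z_\ell$ and its universal covering is $G^3$.

Suppose that $L$ is homotopy equivalent to $(K\times(S^7)^n)/Z$, with $K$ and
$Z$ as in the introduction. Then $\pi_1(K)$ is finite, and passing to the
universal covering we may take $K$ simply connected. Now $Z\cong\Z_\ell$, and
$K\times(S^7)^n$ is homotopy equivalent to $G^3$. Since $\ell$ is odd, $Z$ lies
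in the centre of $K$. So $K$ has a simple factor $K_1$ whose centre has order
divisible by $\ell$. Either $K_1=SU(a\ell)$ with $a\ge1$, or $\ell=3$ and $K_1$
is the exceptional group of rank $6$. The homotopy groups of $K_1$ are direct
summands of those of $G^3$.

For $\ell\ge5$ this is impossible, since $\pi_5(SU(a\ell))\cong\Z$ and
$\pi_5(Spin(2\ell))=0$. For $\ell=3$ we have $G\cong SU(4)$, whose rational
homotopy groups vanish above degree $7$. This forces $K_1=SU(3)$. But
$\pi_6(SU(3))\cong\Z_6$ and $\pi_6(SU(4))=0$, again a contradiction. We arrive
at

\begin{Theo}
Let $\ell$ be an odd prime and let $F$ be the centre of
$SU(\ell)\subset Spin(2\ell)$. The compact homogeneous space
$(F\backslash Spin(2\ell))\times Spin(2\ell)\times Spin(2\ell)$ carries an
analytic loop, and its homotopy type is not classical. For $\ell=3$ this loop
has dimension $45$.
\end{Theo}

\end{document}
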